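\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand\C{\mathbb{C}}
\newcommand\T{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gu}{{\mathcal{G}^{(0)}}}
\newcommand{\Gxx}{\mathcal{G}^x_x}
\newcommand\Char{\operatorname{Char}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Prim{\operatorname{Prim}}
\newcommand\supp{\operatorname{supp}}
\newcommand\IsoG{\operatorname{Iso}(\mathcal G)}
\newcommand\eps{\varepsilon}

\begin{document}

\title{Primitive ideals induced by characters of isotropy groups: a short proof of the Christensen--Neshveyev theorem}
\author{Claude}
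\date{Autonomous unpublished manuscript}


\begin{abstract}
For a Hausdorff locally compact \'etale groupoid $\G$, Christensen and Neshveyev proved that if the primitive ideal induced by a character of an isotropy group is a limit of ideals induced by other characters, then the character is itself a limit of conjugates of those characters. We give a short proof of this theorem in its full generality, by writing down an element of $C^*(\G)$ that separates the ideals whenever the conclusion fails. The element is the positive part of an explicit function in $C_c(\G)$, and the verification consists of one pointwise inequality. We also derive the resulting description of $\Prim C^*(\G)$ for amenable second countable \'etale groupoids with abelian isotropy.
\end{abstract}

\maketitle

\section*{Introduction}

The ideals of a C$^*$-algebra correspond to the closed subsets of its primitive spectrum, so a classification of ideals requires both a list of the primitive ones and a description of the Jacobson topology. For the C$^*$-algebra of an amenable second countable groupoid $\G$, the list comes from the Effros--Hahn conjecture~\cite{EH}, established in this generality by Ionescu and Williams~\cite{IW}: all primitive ideals are induced from isotropy groups. The topology is harder to describe, because the isotropy groups can vary discontinuously.

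For abelian isotropy, answers were first found in special cases. Williams~\cite{W} treated group actions whose stabilizers lie in a common abelian subgroup, Katsura~\cite{Kat} treated a single partially defined local homeomorphism, and Brix, Carlsen and Sims~\cite{BCS} treated commuting local homeomorphisms that admit harmonious families of bisections. Van Wyk and Williams~\cite{vWW} proposed a general answer in terms of a topology on the set $\Char(\G)$ of pairs $(x,\chi)$, with $x$ a unit and $\chi$ a character of $\Gxx$. Christensen and Neshveyev confirmed it for \'etale groupoids. Their main theorem \cite[Theorem~2.6]{CN1} is the implication
\begin{equation}\tag{$*$}\label{eq:intro}
\Ind(x,\chi)\in\overline{\Ind A}\quad\Longrightarrow\quad(x,\chi)\in\overline{\G A}
\end{equation}
for $A\subset\Char(\G)$, where $\Ind\colon\Char(\G)\to\Prim C^*(\G)$ is the induction map. It holds for every Hausdorff locally compact \'etale groupoid, with no countability, amenability or commutativity assumptions.

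The proof in~\cite{CN1} starts from Fell's theorem \cite[Theorem~1.4]{F}, by which a pure state associated with $(x,\chi)$ is approximated by a vector state of a single representation induced from $A$. The approximating vector is then decomposed along an orbit, and a point of the orbit close to $(x,\chi)$ is located by two successive averaging arguments, each with its own auxiliary constant. The same authors later developed their method for noncommutative isotropy by means of $L^2$-estimates for approximate Hilbert--Schmidt intertwiners~\cite{CN2}, and applied the results to Exel--Pardo algebras~\cite{CN3}.

\smallskip

In this paper we prove~\eqref{eq:intro} directly from the definitions of the two topologies, with no approximation. Suppose that $\G A$ misses a neighbourhood of $(x,\chi)$. The neighbourhood provides a number $\eps>0$, a finite set $F\subset\Gxx$ and a bump function $f$ at $x$. We lift $f$ to functions $f_g$ on bisections through the elements $g\in F$ and form
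$$
a=\eps^2f^*f-\sum_{g\in F}\big(f_g-\chi(g)f\big)^*\big(f_g-\chi(g)f\big).
$$
In the representations induced from $A$ we have $a\le0$, because at each point of the orbit the first term is dominated by a single term of the sum. In the representation induced from $(x,\chi)$ the sum annihilates the canonical vector, so $a\not\le0$. The positive part of $a$ therefore separates $\Ind(x,\chi)$ from $\Ind A$.

Several ingredients come from earlier work. The plan of separating primitive ideals by a concrete element is that of the noncommutative Urysohn lemma in~\cite{BCS}, where the element is built by harmonic analysis on a torus and requires a harmonious family of bisections. Functions like $f_g$, and the fact that they act by scalars at the fixed points of the bisections, are used in~\cite{CN1}, and our choice of $\eps$ and $F$ is a shortened form of one half of \cite[Lemma~2.1]{CN1}. The sum in $a$ is a localized and twisted version of the Laplacian $\sum_g(g-1)^*(g-1)$ familiar from the study of spectral gaps and property~(T), see~\cite{BHV}. Our contribution is the observation that the fixed points alone give an operator inequality for this sum, and that this inequality replaces both Fell's theorem and the estimates that follow it.

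\smallskip

There are two sections. Section~\ref{sec:prelim} sets up the notation. Section~\ref{ssec:char} defines $\Char(\G)$ and the induction map and, for completeness, proves that this map is continuous at points with amenable isotropy. In Section~\ref{ssec:main} we prove~\eqref{eq:intro} as Theorem~\ref{thm:main} and deduce the homeomorphism theorems of~\cite{CN1}. Continuity is needed only for these corollaries, so a reader interested in~\eqref{eq:intro} alone can skip Lemma~\ref{lem:continuity}.

\bigskip

\section{Preliminaries}\label{sec:prelim}

\subsection{\'Etale groupoids and induced representations}
Let $\G$ be a Hausdorff locally compact \'etale groupoid with unit space $\Gu$ and range and source maps $r$ and $s$; see~\cite{SSW} for background. We write $\G_x=s^{-1}(x)$, $\G^x=r^{-1}(x)$ and $\G^z_x=\G^z\cap\G_x$. The union $\IsoG$ of the isotropy groups $\Gxx$ is closed in $\G$. An open bisection is an open set that both $r$ and $s$ map homeomorphically onto open subsets of $\Gu$. Such sets cover $\G$, so a compact subset of $\G$ meets every $\G_x$ and $\G^x$ in a finite set.

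The algebra $C^*(\G)$ is the universal C$^*$-completion of $C_c(\G)$, with the operations
$$
(f_1f_2)(g)=\sum_{h\in\G^{r(g)}}f_1(h)f_2(h^{-1}g),\qquad f^*(g)=\overline{f(g^{-1})}.
$$
For open $W\subset\G$ we regard $C_c(W)$ as a subspace of $C_c(\G)$, extending functions by zero.

For a character $\chi\colon\Gxx\to\T$, let $H^\chi_x$ be the Hilbert space of functions $\xi\colon\G_x\to\C$ with
$$
\xi(kg)=\overline{\chi(g)}\xi(k)\quad(k\in\G_x,\ g\in\Gxx),\qquad \|\xi\|^2:=\sum_{k\in\G_x/\Gxx}|\xi(k)|^2<\infty.
$$
The induced representation $\pi^\chi_x$ of $C^*(\G)$ on this space is given by
\begin{equation}\label{eq:ind}
(\pi^\chi_x(f)\xi)(k)=\sum_{h\in\G^{r(k)}}f(h)\xi(h^{-1}k),\qquad f\in C_c(\G).
\end{equation}

\subsection{The Jacobson topology and \texorpdfstring{$T_0$}{T0}-ization}
Ideals are closed and two-sided. A primitive ideal $P$ of a C$^*$-algebra belongs to the closure of a set $\Omega$ of primitive ideals if and only if $\bigcap_{Q\in\Omega}Q\subset P$. This defines the Jacobson topology, which is $T_0$.

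The positive part of a self-adjoint element $a$ is denoted by $a_+$. Representations commute with continuous functional calculus, so for any representation $\pi$,
\begin{equation}\label{eq:plus}
a_+\in\ker\pi\quad\Longleftrightarrow\quad\pi(a)\le0.
\end{equation}

The $T_0$-ization $X^\sim$ of a topological space $X$ is its quotient by the relation $\overline{\{x\}}=\overline{\{y\}}$.

\bigskip

\section{Induction of characters}\label{sec:main}

\subsection{The space \texorpdfstring{$\Char(\G)$}{Char(G)} and the induction map}\label{ssec:char}
Following~\cite{vWW,CN1}, let $\Char(\G)$ consist of all pairs $(x,\chi)$ with $x\in\Gu$ and $\chi$ a character of $\Gxx$. Its topology is generated by the sets
$$
\OO(U,K,V)=\{(x,\chi):x\in U,\ \chi(K\cap\Gxx)\subset V\},
$$
where $U\subset\Gu$ and $V\subset\T$ are open and $K\subset\IsoG$ is compact. An element $k\in\G_x$ acts by $k(x,\chi)=(r(k),\chi(k^{-1}\cdot k))$, and $\G A$ denotes the union of the orbits of the points of $A\subset\Char(\G)$. The induction map is
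$$
\Ind\colon\Char(\G)\to\Prim C^*(\G),\qquad\Ind(x,\chi)=\ker\pi^\chi_x.
$$

We recall why this map is well defined and constant on orbits. For $k\in\G_x$, let $\zeta_k\in H^\chi_x$ be the unit vector supported on $k\Gxx$ with $\zeta_k(k)=1$. By~\eqref{eq:ind} we have $\pi^\chi_x(f)\zeta_k=\sum_{h\in\G_{r(k)}}f(h)\zeta_{hk}$, so every $\zeta_k$ is cyclic. The line $\C\zeta_x$ is the joint eigenspace on which each $f\in C_c(\Gu)$ acts by $f(x)$. An operator commuting with $\pi^\chi_x$ preserves this line, and is therefore scalar by cyclicity. Thus $\pi^\chi_x$ is irreducible. The state defined by $\zeta_x$ is
$$
\varphi^\chi_x(f)=\sum_{g\in\Gxx}f(g)\chi(g),\qquad f\in C_c(\G),
$$
and the state defined by $\zeta_k$ is $\varphi^\omega_z$, where $(z,\omega)=k(x,\chi)$. Uniqueness of the GNS representation gives $\Ind(z,\omega)=\Ind(x,\chi)$. Cyclicity also shows that an ideal is contained in $\Ind(x,\chi)$ if and only if $\varphi^\chi_x$ vanishes on it.

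\smallskip

The next result is \cite[Lemma~2.3]{CN1}; see also~\cite{vWW} for abelian isotropy. We follow the proof in~\cite{CN1}, except that a direct computation replaces the appeal to Greenleaf's theorem and induction in stages.

\begin{lemma}\label{lem:continuity}
The map $\Ind$ is continuous at every point $(x,\chi)$ for which $\Gxx$ is amenable.
\end{lemma}

\begin{proof}
Put $\Gamma=\Gxx$. Suppose that $(x_i,\chi_i)\to(x,\chi)$, and let $J=\bigcap_i\Ind(x_i,\chi_i)$. It suffices to show that $\varphi^\chi_x$ vanishes on $J$.

For each $g\in\Gamma$ pick an open bisection $W_g\ni g$. Since $x_i\to x$, for large $i$ there is a unique $g_i\in W_g$ with $r(g_i)=x_i$, and $g_i\to g$. By compactness of $\{0,1\}^\Gamma$ we may pass to a subnet such that, for each $g$, the relation $g_i\in\IsoG$ either eventually holds or eventually fails. Let $S$ be the set of $g$ for which it eventually holds. These are exactly the limits of nets $(h_i)_i$ with $h_i\in\G^{x_i}_{x_i}$, so $S$ is a subgroup of $\Gamma$. For $g\in S$ we have $\chi_i(g_i)\to\chi(g)$. This is seen from the neighbourhoods $\OO(\Gu,C\cap\IsoG,V)$ of $(x,\chi)$, where $C\subset W_g$ is a compact neighbourhood of $g$ and $V\ni\chi(g)$.

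Let $f\in C_c(\G)$ and $F=\Gamma\cap\supp f$. The compact set $(\IsoG\cap\supp f)\setminus\bigcup_{g\in F}W_g$ misses $\G^x$, hence it misses $\G^{x_i}$ for large $i$. The elements $g_i$ ($g\in F$) are eventually distinct, so for large $i$,
$$
\varphi^{\chi_i}_{x_i}(f)=\sum_{g\in F\cap S}f(g_i)\chi_i(g_i)\longrightarrow\psi(f):=\sum_{g\in S}f(g)\chi(g).
$$
Thus $\psi$ extends to a positive functional on $C^*(\G)$, the weak$^*$ limit of the states $\varphi^{\chi_i}_{x_i}$, and $\psi(J)=0$.

Let $T\subset\Gamma$ be a set of representatives of $\Gamma/S$, and let $\lambda$ be the representation of $\Gamma$ on $\ell^2(\Gamma/S)$ by translations. A nonempty finite set $E\subset\Gamma$ defines a unit vector $v\in\ell^2(\Gamma/S)$ by $v(kS)=(|E\cap kS|/|E|)^{1/2}$, and $\|\lambda(g)v-v\|^2\le|gE\mathbin{\triangle}E|/|E|$. Choose $b\in C_c(\G)$ with $b(k)=\overline{\chi(k)}v(kS)$ for $k\in T$ and $b=0$ on $\G_x\setminus T$. Then $\psi(b^*b)=1$, so $\psi(b^*\cdot b)$ is a functional of norm at most one that vanishes on $J$. For $f\in C_c(\G)$, the substitution $g=khl^{-1}$ gives
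$$
\psi(b^*fb)=\sum_{k,l\in T}\sum_{h\in S}\overline{b(k)}f(khl^{-1})b(l)\chi(h)=\sum_{g\in\Gamma}f(g)\chi(g)(\lambda(g)v,v).
$$
As $E$ runs through a F{\o}lner net, these functionals converge weakly$^*$ to $\varphi^\chi_x$. Hence $\varphi^\chi_x(J)=0$.
\end{proof}

\subsection{Main results}\label{ssec:main}
We now come to the theorem of Christensen and Neshveyev.

\begin{thm}[{\cite[Theorem~2.6]{CN1}}]\label{thm:main}
For every Hausdorff locally compact \'etale groupoid $\G$, every $A\subset\Char(\G)$ and every $(x,\chi)\in\Char(\G)$,
$$
\Ind(x,\chi)\in\overline{\Ind A}\quad\Longrightarrow\quad(x,\chi)\in\overline{\G A}.
$$
\end{thm}

\begin{proof}
Suppose that a neighbourhood $\bigcap_{i=1}^n\OO(U_i,K_i,V_i)$ of $(x,\chi)$ is disjoint from $\G A$. The sets $F_i=K_i\cap\Gxx$ are finite; let $F$ be their union. Choose $\eps>0$ such that $V_i$ contains the open $\eps$-neighbourhood of $\chi(F_i)$ in $\T$ for every $i$, and choose open bisections $W_g\ni g$ for $g\in F$. The compact sets $r(K_i\setminus\bigcup_{g\in F_i}W_g)$ do not contain $x$, since $K_i\subset\IsoG$. Let $U$ be an open neighbourhood of $x$ that misses these sets and is contained in all $U_i$ and all $r(W_g)$.

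If $(z,\omega)\in\G A$ and $z\in U$, then $\omega(h)\notin V_i$ for some $i$ and some $h\in K_i\cap\G^z_z$. By the choice of $U$, this $h$ lies in $W_g$ for some $g\in F_i$. So for every such $(z,\omega)$,
\begin{equation}\label{eq:loop}
|\omega(h)-\chi(g)|\ge\eps\quad\text{for some}\ g\in F\ \text{and}\ h\in W_g\cap\G^z_z.
\end{equation}

Take $f\in C_c(U)$ with $f(x)=1$, let $f_g\in C_c(W_g)$ be the function equal to $f\circ r$ on $W_g$, and put
$$
d_g=f_g-\chi(g)f,\qquad a=\eps^2f^*f-\sum_{g\in F}d_g^*d_g.
$$

Let $(y,\eta)\in A$ and $\pi=\pi^\eta_y$. We claim that for all $\xi\in H^\eta_y$ and $k\in\G_y$,
\begin{equation}\label{eq:pointwise}
\eps^2|(\pi(f)\xi)(k)|^2\le\sum_{g\in F}|(\pi(d_g)\xi)(k)|^2.
\end{equation}
Write $(z,\omega)=k(y,\eta)$. We have $(\pi(f)\xi)(k)=f(z)\xi(k)$, so there is nothing to prove unless $z\in U$. In that case take $g$ and $h$ as in~\eqref{eq:loop}. Since $W_g\cap\G^z=\{h\}$ and $\xi(h^{-1}k)=\eta(k^{-1}hk)\xi(k)=\omega(h)\xi(k)$, formula~\eqref{eq:ind} gives
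$$
(\pi(d_g)\xi)(k)=\big(\omega(h)-\chi(g)\big)f(z)\xi(k),
$$
and~\eqref{eq:pointwise} follows. Summing it over $k\in\G_y/\G^y_y$, we get $\pi^\eta_y(a)\le0$.

On the other hand, let $\zeta\in H^\chi_x$ be the unit vector equal to $\overline\chi$ on $\Gxx$ and to zero elsewhere. Then $\pi^\chi_x(f)\zeta=\zeta$, and $\pi^\chi_x(f_g)\zeta=\chi(g)\zeta$ because $W_g\cap\G_x=\{g\}$. Hence $\pi^\chi_x(d_g)\zeta=0$ for all $g\in F$, and $(\pi^\chi_x(a)\zeta,\zeta)=\eps^2>0$.

By~\eqref{eq:plus}, the element $a_+$ lies in every ideal of $\Ind A$ but not in $\Ind(x,\chi)$. Therefore $\Ind(x,\chi)\notin\overline{\Ind A}$.
\end{proof}

\begin{remark}
In this proof the Hausdorff property is needed only for $\Gu$. The theorem therefore holds, by the same argument, for non-Hausdorff \'etale groupoids with Hausdorff locally compact unit space. As usual, $C_c(\G)$ then means the linear span of the spaces $C_c(W)$ over all open bisections $W$.
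\end{remark}

Let $\Char_a(\G)$ be the subspace of $\Char(\G)$ formed by the pairs $(x,\chi)$ with $\Gxx$ amenable. On this subspace the theorem and the lemma combine as follows.

\begin{cor}[{\cite[Corollary~2.7]{CN1}}]\label{cor:homeo}
Let $A\subset\Char_a(\G)$ be $\G$-invariant. Then $\Ind\colon A\to\Ind A$ is continuous and open, and it descends to a homeomorphism $(\G\backslash A)^\sim\cong\Ind A$. Two points of $A$ induce the same ideal exactly when their orbits have the same closure, taken either in $A$ or in $\Char(\G)$.
\end{cor}

\begin{proof}
The surjection $p=\Ind|_A\colon A\to\Ind A$ is constant on orbits, and it is continuous by Lemma~\ref{lem:continuity}. Together with Theorem~\ref{thm:main} this gives
\begin{equation}\label{eq:closure}
p^{-1}\big(\,\overline{p(B)}\,\big)=A\cap\overline{\G B}\qquad\text{for all}\ B\subset A.
\end{equation}
Since $\Ind A$ is $T_0$, taking for $B$ a single point shows that two points have the same image exactly when their orbits have the same closure in $A$. The orbits lie in $A$, so this is equivalent to having the same closure in $\Char(\G)$.

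By~\eqref{eq:closure}, the closed invariant subsets of $A$ are precisely the preimages of the closed subsets of $\Ind A$. Hence $\G\backslash A\to\Ind A$ is a quotient map that identifies two points if and only if they have the same closure. This gives the required homeomorphism.

Finally, let $O\subset A$ be open. The set $B=A\setminus p^{-1}(p(O))$ is invariant and disjoint from $O$. By~\eqref{eq:closure}, the set $p(O)$ is then disjoint from the closure of its complement $p(B)$, so it is open.
\end{proof}

When all isotropy groups are abelian, $\Char(\G)$ is the space introduced by van Wyk and Williams, and we recover the \'etale case of their conjecture.

\begin{cor}[{\cite[Corollary~2.8]{CN1}}]
If a Hausdorff locally compact \'etale groupoid $\G$ is amenable, second countable and has abelian isotropy groups, then induction gives a homeomorphism
$$
(\G\backslash\Char(\G))^\sim\cong\Prim C^*(\G).
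$$
\end{cor}

\begin{proof}
As in~\cite{CN1}, surjectivity comes from the theorem of Ionescu and Williams~\cite{IW}: for $\G$ amenable and second countable, every primitive ideal of $C^*(\G)$ is the kernel of a representation induced from an irreducible unitary representation of some $\Gxx$. Abelian groups are amenable and their irreducible representations are characters. Thus $\Char_a(\G)=\Char(\G)$ and $\Ind$ is onto, and Corollary~\ref{cor:homeo} applies with $A=\Char(\G)$.
\end{proof}

\bigskip

\end{document}
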